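\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\def\E{{\rm E}}
\def\P{{\rm P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Extremal polynomials for the Delsarte bound]
{The Delsarte bound for kissing numbers is attained by a polynomial of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spherical code, kissing number, linear programming bound,
Gegenbauer polynomial, finite convergence}

\begin{abstract}
The Delsarte bound for spherical codes is the value of a linear program with infinitely many variables. We prove that for the kissing problem, in every dimension $d\ge3$, this value is attained by a polynomial of degree at most $Cd$, with $C$ an absolute constant. The linear order is optimal. If $d\ge147$, the same holds for all minimal angles between $60^\circ$ and $90^\circ$. For an arbitrary acute angle we show that all extremal functions are polynomials unless the bound equals its antipodal counterpart, and that the bound is algebraic whenever the cosine of the angle is.
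\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear programming has been a principal source of upper bounds for spherical codes since the work of Delsarte, Goethals and Seidel \cite{DGS} and of Kabatiansky and Levenshtein \cite{KL}. Its best known success is the determination of the kissing numbers in dimensions $8$ and $24$ by Levenshtein \cite{Lev79} and by Odlyzko and Sloane \cite{OS}. The program has infinitely many variables, and in practice it is solved after discarding all but finitely many of them. This paper is about whether anything is lost by doing so.

Let $d\ge3$ and $0<s<1$, and let $P_0,P_1,\ldots$ be the Gegenbauer polynomials of the unit sphere in $\bbr^d$, normalized by $P_k(1)=1$. A function $f=\sum_{k\ge0}f_kP_k$ is called \emph{admissible} if its coefficients are nonnegative and summable, $f_0>0$, and $f\le0$ on $[-1,s]$. A set of unit vectors with pairwise inner products at most $s$ has no more than
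\begin{equation}\label{e:L}
L=L(d,s):=\inf\bigl\{f(1)/f_0:\ f\text{ admissible}\bigr\}
\end{equation}
elements. The kissing problem is the case $s=1/2$. An admissible function attaining the infimum is called \emph{extremal}. We consider three questions.

\smallskip
{\bf Question 1}. Is there an extremal polynomial?

{\bf Question 2}. How large does its degree have to be?

{\bf Question 3}. Is $L(d,1/2)$ an algebraic number, and how does $L(d,s)$ depend on $s$?
\smallskip

For the kissing problem these questions have been treated one dimension at a time, by exhibiting the solution. After $d=8$ and $d=24$, an extremal polynomial was found for $d=4$ by Arestov and Babenko \cite{AB}, and for the remaining $5\le d\le146$, as well as some larger $d$, by Shtrom \cite{Sh}. Kuklin added eleven dimensions between $147$ and $173$ in \cite{K12}. He also settled $d=3$ in \cite{K11,K14}, where the extremal polynomial is unique and has degree $27$. For general $s$, the test functions of \cite{BDB} decide whether Levenshtein's polynomial is extremal. Damase and Pascoe \cite[Section 8]{DP} have shown that extremal functions are polynomials when the bound is attained by an actual code and the inner product $-1$ is excluded, and they have a similar result on even functions for antipodal codes. The exponential growth rate of $L(d,s)$ was recently found by Salmon \cite{Sal}. None of these results answers Question 1 for $s=1/2$ in infinitely many dimensions.

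The reason to expect a positive answer, used in several of these papers, is that $P_k(t)\to0$ for $|t|<1$. The dual of \eqref{e:L} asks for a measure $\mu$ on $[-1,s]$ of largest mass such that $1+\int P_k\,d\mu\ge0$ for all $k$. If an optimal $\mu$ has mass less than $1$ at the point $-1$, then only finitely many of these constraints are tight, so that extremal functions are polynomials. This argument gives no bound on the degree in advance, and it fails when $\mu$ looks like the distance distribution of an antipodal code. In that case every constraint of odd degree is tight, and non-polynomial extremal functions can indeed occur.

We avoid the dual problem. Instead, we show that every $P_k$ of high degree can be exchanged for a polynomial of low degree at no cost. For odd $k$ the exchange is built from a solution of the antipodal version of \eqref{e:L}. It works when that solution has degree somewhat below $d/2$, which we prove for $s\le1/2$ and $d\ge147$. This answers all three questions for the kissing problem. For arbitrary $d$ and $s$ we prove algebraicity in full, but answer Question 1 only when $L(d,s)$ differs from the antipodal bound.

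Section \ref{sec:programs} sets up the two linear programs, and Section \ref{sec:preliminary} gives the estimates on Gegenbauer polynomials and treats the antipodal program. The answers to Questions 1--3 are in Section \ref{sec:results}. Two examples follow in Section \ref{sec:examples}, and the proofs are completed in Section \ref{sec:proofs}.

\section{The linear programs}\label{sec:programs}

Throughout, $d\ge3$, $0<s<1$ and $\lambda:=(d-2)/2$. Thus $P_k$ is the Gegenbauer polynomial with parameter $\lambda$. The $P_k$ are orthogonal for the probability measure $w$ on $[-1,1]$ with density proportional to $(1-t^2)^{\lambda-1/2}$. For a function $f$, the symbol $f_k$ denotes its coefficient in this basis, so that $f_0=\int f\,dw$. We write $f\succeq0$ if all $f_k$ are nonnegative.

We use the following classical facts; see \cite{Sz,DGS}. The polynomial $P_k$ has the parity of $k$, and $|P_k|\le1$ on $[-1,1]$. For unit vectors $x_i\in\bbr^d$ the matrix $(P_k(\langle x_i,x_j\rangle))$ is positive semidefinite. If $p\succeq0$ and $q\succeq0$ are polynomials, then $pq\succeq0$. In particular $t^j\succeq0$, because $t=P_1$. Finally, the zeros of the Gegenbauer polynomial of degree $j$ with parameter $\alpha>0$ are the eigenvalues of the symmetric tridiagonal $j\times j$ matrix with zero diagonal and off-diagonal entries $a_1,\ldots,a_{j-1}>0$, where
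\begin{equation}\label{e:jacobi}
4a_i^2=\frac{i(i+2\alpha-1)}{(i+\alpha)(i+\alpha-1)}
=1-\frac{\alpha(\alpha-1)}{(i+\alpha)(i+\alpha-1)}\,.
\end{equation}

We also need one case of Levenshtein's bound \cite{Lev79,Lev98}: if $s$ does not exceed the largest zero of the Gegenbauer polynomial of degree $j$ with parameter $d/2$, then
\begin{equation}\label{e:lev}
L(d,s)\le2\binom{d+j-1}{j}\,.
\end{equation}
These zeros tend to $1$ as $j\to\infty$, so $L$ is always finite.

An even function $g\succeq0$ with summable coefficients is called \emph{antipodally admissible} if $g_0>0$ and $g\le0$ on $[-s,s]$. The antipodal bound is
\begin{equation}\label{e:A}
A=A(d,s):=\inf\bigl\{2g(1)/g_0:\ g\text{ antipodally admissible}\bigr\}\,.
\end{equation}
It is an upper bound for the size of a code that is symmetric about the origin.

\begin{prop}\label{p:basic}
(i) $A\le L$.

(ii) Every admissible polynomial has degree greater than $s^2\lambda$.
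\end{prop}

\begin{proof}
The even part $g$ of an admissible $f$ is antipodally admissible, with $g_0=f_0$ and $2g(1)=f(1)+f(-1)\le f(1)$. This proves (i).

For (ii), let $j=\lfloor s^2\lambda/2\rfloor+1$. With $\alpha=\lambda$ in \eqref{e:jacobi} we have $4a_i^2\le2i/\lambda$. Hence the zeros of $P_j$ are at most $\sqrt{2(j-1)/\lambda}\le s$. If $\deg f\le2j-1$ and $f\le0$ on $[-1,s]$, then Gauss quadrature at these zeros gives $f_0\le0$. So an admissible polynomial has degree at least $2j>s^2\lambda$.
\end{proof}

\section{Preliminary results}\label{sec:preliminary}

For $k\ge1$ and $0<r<1$ put
\[
B_k(r):=\Gamma(\lambda+1)\left(\frac{2}{k(1-r^2)}\right)^{\lambda}.
\]
Part (iii) of the next lemma shows that the derivatives of $P_k$ of order less than $\lambda$ still tend to zero inside the interval. The proof of the main theorem rests on this.

\begin{lemma}\label{l:decay}
(i) $|P_k(t)|\le B_k(r)$ for $|t|\le r$.

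(ii) If $M$ is a positive integer and $B_k(r)\le r^{2M}$, then $|P_k(t)|\le t^{2M}$ for $r\le|t|\le1$.

(iii) If $\lambda\ge1$, $0\le j\le\lambda$ and $k\ge4\lambda$, then
\[
\frac{|P_k^{(j)}(t)|}{j!}\le500^\lambda\left(\frac\lambda k\right)^{\lambda-j},\qquad |t|\le\frac34\,.
\]
\end{lemma}

\begin{proof}
The Laplace integral \cite[(4.10.3)]{Sz} states that
\begin{equation}\label{e:laplace}
P_k(t)=\E\bigl(t+{\rm i}\sqrt{1-t^2}\,\xi\bigr)^k,
\end{equation}
where $\xi$ has density proportional to $(1-x^2)^{\lambda-1}$ on $[-1,1]$. With $\beta=1-\xi^2$, it gives
\[
|P_k(t)|\le\E\bigl(1-(1-t^2)\beta\bigr)^{k/2}\le\psi(1-t^2),\qquad \psi(y):=\E e^{-ky\beta/2}.
\]
The density of $\beta$ is $\lambda u^{\lambda-1}$ times an increasing function on $(0,1)$. Hence $\P(\beta\le u)\le u^\lambda$, and $\E e^{-a\beta}\le\Gamma(\lambda+1)a^{-\lambda}$ for $a>0$. Thus $\psi(1-r^2)\le B_k(r)$, and (i) follows because $\psi$ decreases.

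The function $\log\psi(y)-M\log(1-y)$ is convex and vanishes at $0$. Under the assumption of (ii) it is nonpositive at $y=1-r^2$, and therefore on all of $[0,1-r^2]$. This proves (ii).

The polynomial $P_k^{(j)}/P_k^{(j)}(1)$ is the normalized Gegenbauer polynomial of degree $k-j$ with parameter $\lambda+j$, and
\[
P_k^{(j)}(1)=\prod_{i=0}^{j-1}\frac{(k-i)(k+i+2\lambda)}{2\lambda+2i+1}\le\left(\frac{k^2}\lambda\right)^j.
\]
Apply (i) to that polynomial, using $\Gamma(\lambda+j+1)\le(2\lambda)^{\lambda+j}$, $k-j\ge3k/4$ and $1-t^2\ge7/16$. We obtain
\[
|P_k^{(j)}(t)|\le\left(\frac{k^2}\lambda\right)^j\left(\frac{13\lambda}k\right)^{\lambda+j}
\le169^\lambda\lambda^j\left(\frac\lambda k\right)^{\lambda-j}.
\]
Since $\lambda^j/j!\le e^\lambda$ and $169e<500$, part (iii) follows.
\end{proof}

The second lemma is the only place where numerical constants matter.

\begin{lemma}\label{l:num}
Let $d\ge147$ and $s\le1/2$. Then
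\begin{equation}\label{e:Lsize}
L\le4.1\,e^{0.763\lambda},
\end{equation}
and for every even $k\ge0.96\lambda$,
\begin{equation}\label{e:Psize}
\max_{|t|\le1/2}|P_k(t)|\le1.74\,e^{-0.788\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H(x)=(1+x)\log(1+x)-x\log x$. This function is increasing and concave, and
\[
H(0.12)<0.3814,\qquad H'(0.12)<2.24,\qquad H(0.48)>0.9325\,.
\]

Put $j=\lceil0.12d\rceil\ge18$, and take $\alpha=d/2\ge73.5$ in \eqref{e:jacobi}. Then $4a_i^2\ge1-(1+i/\alpha)^{-2}$ and $(j-l)/\alpha\ge0.24-l/73.5$. It follows that $2a_{j-1},\ldots,2a_{j-6}$ are at least
\[
0.578,\quad0.565,\quad0.551,\quad0.537,\quad0.521,\quad0.504\,,
\]
respectively. The Rayleigh quotient of the vector $(0,\ldots,0,1,2,3,4,4,3,2)$ is therefore at least
\[
\frac{6(0.578)+12(0.565)+16(0.551)+12(0.537)+6(0.521)+2(0.504)}{59}>\frac12\,.
\]
So \eqref{e:lev} applies. By Stirling's formula and the concavity of $H$,
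\[
L\le\frac{2d}{d+j}\binom{d+j}{j}\le\frac{2e^{dH(j/d)}}{\sqrt{2\pi j}}
\le\frac15\,e^{dH(0.12)+H'(0.12)}.
\]
As $d=2\lambda+2$, this gives \eqref{e:Lsize}.

For \eqref{e:Psize} we use Sonin's method \cite[Section 7.31]{Sz}. The function $u(\phi)=(\sin\phi)^\lambda P_k(\cos\phi)$ solves $u''+qu=0$, where
\[
q(\phi)=(k+\lambda)^2-\frac{\lambda(\lambda-1)}{\sin^2\phi}\,.
\]
Since $(k+\lambda)^2\ge2\lambda(\lambda-1)$, the function $q$ is positive and increasing on $[\pi/3,\pi/2]$, and $q(\pi/2)\le\frac32q(\pi/3)$. Moreover $(qu^2+u'^2)'=q'u^2\ge0$ there, and $u'(\pi/2)=0$ because $k$ is even. Consequently
\[
|P_k(t)|\le\sqrt{3/2}\,(4/3)^{\lambda/2}|P_k(0)|,\qquad|t|\le1/2\,.
\]
Write $k=2m$. By \eqref{e:laplace} and Stirling's formula in the form $\Gamma(x+\frac12)=\sqrt{2\pi}(x/e)^xe^{-\vartheta/(24x)}$, $0<\vartheta<1$,
\[
|P_k(0)|=\E\xi^{2m}=\frac{\Gamma(m+\frac12)\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(m+\lambda+\frac12)}
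\le1.42\,e^{-\lambda H(m/\lambda)}.
\]
Now \eqref{e:Psize} follows from $m/\lambda\ge0.48$ and $\frac12\log\frac43<0.1439$.
\end{proof}

The point $-1$ plays no role in the antipodal program, so the decay of $P_k$ is enough to reduce it to finitely many variables.

\begin{prop}\label{p:anti}
The infimum in \eqref{e:A} is attained by a polynomial. If $d\ge147$ and $s\le1/2$, it is attained by a polynomial of degree at most $N-2$, where $N$ is the largest even integer not exceeding $0.99\lambda$.
\end{prop}

\begin{proof}
Suppose that a positive even integer $N$ satisfies
\begin{equation}\label{e:epsA}
\vep A<2,\qquad\text{where }\ \vep:=\sup_{k\ge N,\ k\text{ even}}\ \max_{|t|\le s}|P_k(t)|\,.
\end{equation}
Let $g$ be antipodally admissible with $g_0=1$, and put
\[
\tau=\sum_{k\ge N}g_k\le g(1),\qquad\tilde g=\sum_{k<N}g_kP_k-\vep\tau\,.
\]
Then $\tilde g\le g\le0$ on $[-s,s]$ and $\tilde g_0\ge1-\vep g(1)$. Furthermore,
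\[
2\tilde g(1)-A\tilde g_0=2g(1)-A-\tau(2+2\vep-\vep A)\le2g(1)-A\,.
\]
Let $g$ run through a minimizing sequence. The coefficients of $\tilde g$ stay bounded, and any limit point has constant coefficient at least $1-\vep A/2>0$. Such a limit is antipodally admissible, has degree at most $N-2$, and attains $A$.

By Lemma \ref{l:decay}(i), condition \eqref{e:epsA} holds for all large $N$. If $d\ge147$ and $s\le1/2$, then $\lambda\ge72.5$, so the $N$ in the statement exceeds $0.99\lambda-2\ge0.96\lambda$. Lemma \ref{l:num} then gives
\[
\vep A\le\vep L\le7.2\,e^{-0.025\lambda}<2\,.\qedhere
\]
\end{proof}

\section{The main results}\label{sec:results}

The first theorem answers Questions 1 and 2 for the kissing problem, and for all larger acute angles in high dimensions.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. If $d\ge147$ and $0<s\le1/2$, or if $d\ge3$ and $s=1/2$, then the infimum $L(d,s)$ is attained by a polynomial of degree at most $Cd$.
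\end{theorem}

By Proposition \ref{p:basic}(ii), the linear order cannot be improved for any fixed $s$. In the kissing problem, for instance, the least degree of an extremal polynomial lies between $(d-2)/8$ and $Cd$. The constant $C$ produced by the proof is very large, and no attempt has been made to reduce it.

The second theorem concerns Question 1 for all dimensions and all acute angles.

\begin{theorem}\label{t:gap}
Let $d\ge3$ and $0<s<1$. If $L(d,s)>A(d,s)$, then extremal functions exist, and there is $K=K(d,s)$ such that each of them is a polynomial of degree at most $K$.
\end{theorem}

The third theorem answers Question 3.

\begin{theorem}\label{t:alg}
If $d\ge3$ and $s\in(0,1)$ is algebraic, then $L(d,s)$ is algebraic. If $d\ge147$, then the function $s\mapsto L(d,s)$ is semialgebraic on $(0,1/2]$; in particular, it consists there of finitely many algebraic pieces.
\end{theorem}

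\begin{remark}
In the setting of Theorem \ref{t:main}, the dual solutions are finitely supported. Let $\mu$ be a measure on $[-1,s]$ of mass $L-1$ with $1+\int P_k\,d\mu\ge0$ for all $k$, and let $f$ be an extremal polynomial. Then $f(1)+\int f\,d\mu\ge Lf_0=f(1)$. Hence $\mu$ is carried by the zeros of $f$, and has at most $Cd$ atoms.
\end{remark}

\begin{remark}
Question 1 is left open for those $(d,s)$ outside the range of Theorem \ref{t:main} for which $L=A$. The obstacle is that a solution of the antipodal program might then have a zero of multiplicity about $\lambda$ or more, where Lemma \ref{l:decay}(iii) gives no decay.
\end{remark}

\section{Examples}\label{sec:examples}

Both $L>A$ and $L=A$ occur in the kissing problem.

\begin{ex}{\bf Dimension four.}
Let $d=4$ and $s=1/2$. The polynomial
\[
t^2\left(t^2-\tfrac14\right)=\tfrac1{16}+\tfrac38P_2+\tfrac5{16}P_4
\]
shows that $A\le24$, whereas $L=25.55\ldots$ by \cite{AB}. This is the situation of Theorem \ref{t:gap}.
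\end{ex}

The next example shows that the assumption $L>A$ cannot be dropped from Theorem \ref{t:gap}. It also shows that Theorem \ref{t:main} cannot be strengthened to a statement about all extremal functions.

\begin{ex}{\bf An extremal function that is not a polynomial.}
Let $d=8$ and $s=1/2$. The $240$ roots of $E_8$ form an antipodal code, so $A\ge240$. By \cite{Lev79,OS}, the polynomial
\[
f(t)=(t+1)\left(t+\tfrac12\right)^2t^2\left(t-\tfrac12\right)
\]
has $f_0,\ldots,f_6>0$ and $f(1)/f_0=240$. Thus $L=A=240$. Consider the odd polynomial
\[
v(t)=t\left(t-\tfrac12\right)(t-1)f(t)=t^3\left(t^2-\tfrac14\right)^2(t^2-1)=t^9-\tfrac32t^7+\cdots.
\]
The monic multiple of $P_9$ is $t^9-\frac{18}{11}t^7+\cdots$, so $v_9>0$ and $v_7>0$. Also $v(1)=0$, and $|v|\le3|f|$ on $[-1,1/2]$. If $c_i>0$ and $\sum_ic_i\le1/3$, then
\[
f^*=f+\sum_{i\ge0}c_it^{2i}v
\]
is nonpositive on $[-1,1/2]$, and has the same even part and the same value at $1$ as $f$.

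For small $c_0$, all odd coefficients of $f+c_0v$ up to degree $9$ are positive. The term with index $i\ge1$ creates a positive coefficient in degree $9+2i$. Choose $c_i$ so small that the coefficients of this term have absolute sum at most $2^{-i}$, and that it changes each earlier odd coefficient by a fraction less than $2^{-i-1}$. Then $f^*$ is extremal and all its odd coefficients are positive.
\end{ex}

\section{Proofs}\label{sec:proofs}

We call a polynomial $F$ a \emph{substitute} for $P_k$ if
\begin{itemize}
\item[(a)] $F_j\ge0$ for $j\ge1$, and $-1/(4L)\le F_0\le1$;
\item[(b)] $F\le P_k$ on $[-1,s]$;
\item[(c)] $F(1)-LF_0\le1$.
\end{itemize}
The substitute is \emph{strict} if the inequality in (c) is strict.

\begin{lemma}\label{l:subst}
Suppose that every $P_k$ with $k>K$ has a substitute of degree at most $K$. Then there is an extremal polynomial of degree at most $K$. If all these substitutes are strict, then every extremal function is a polynomial of degree at most $K$.
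\end{lemma}

\begin{proof}
Let $F^{[k]}$ be the substitute for $P_k$. By (a) and (c), its coefficients are bounded uniformly in $k$. Given an admissible $f$ with $f_0=1$ and $f(1)\le2L$, we may therefore define the polynomial
\[
\tilde f=\sum_{k\le K}f_kP_k+\sum_{k>K}f_kF^{[k]}.
\]
It satisfies $\tilde f\le f\le0$ on $[-1,s]$, $\tilde f_j\ge0$ for $j\ge1$, and $\tilde f_0\ge1-f(1)/(4L)\ge1/2$. So $\tilde f$ is admissible, and by (c),
\begin{equation}\label{e:exchange}
0\le\tilde f(1)-L\tilde f_0\le f(1)-L\,.
\end{equation}
Along a minimizing sequence the coefficients of $\tilde f$ are bounded, and any limit point is extremal. If the substitutes are strict and $f_k>0$ for some $k>K$, then the second inequality in \eqref{e:exchange} is strict, so $f$ is not extremal.
\end{proof}

Even degrees are easy to exchange.

\begin{lemma}\label{l:even}
Let $s\le r<1$, and let $M$ be odd with $r^M\le1/(8L)$. If $k$ is even and $B_k(r)\le r^{2M}$, then $F=\frac34t^M-\frac1{4L}$ is a strict substitute for $P_k$.
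\end{lemma}

\begin{proof}
Condition (a) is clear, and $F(1)-LF_0=1-1/(4L)$. On $[-r,s]$ we have $F\le-r^M\le P_k$ by Lemma \ref{l:decay}(i). Let $r\le u\le1$. There are three unit vectors with all pairwise inner products equal to $u$, so $3+6P_k(u)\ge0$. Together with Lemma \ref{l:decay}(ii), this gives
\[
P_k(-u)=P_k(u)\ge-\min\bigl(\tfrac12,u^{2M}\bigr)\ge-u^M/\sqrt2\ge F(-u)\,.\qedhere
\]
\end{proof}

For odd $k$ the substitute will be a small perturbation of a high power of $t$. We write $\|p\|$ for the sum of the absolute values of the coefficients of a polynomial $p$ in the monomial basis. The next lemma takes care of positivity and of a neighbourhood of $-1$.

\begin{lemma}\label{l:pole}
Let $0<r<1$, and let $M$ be odd with $r^{M/2}\le(1-r)^d$. Let $U$ be a polynomial of degree at most $M$ whose even part is $\succeq0$, and suppose that $\|U\|\le r^M/(2M)$. Put
\[
F=\bigl(1+U(-1)\bigr)t^M+U\,.
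\]
Then $F\succeq0$, $F_0=U_0\le1$ and $F(1)=1+U(1)+U(-1)$. If $B_k(r)\le r^{2M}$, then $F\le P_k$ on $[-1,-r]$.
\end{lemma}

\begin{proof}
The statements on $F_0$ and $F(1)$ are immediate. Let $n=(M-1)/2$ and $m=\int t^{2n}\,dw$. Then
\[
m=\prod_{i=0}^{n-1}\frac{2i+1}{2i+d}\ge\prod_{i=0}^{n-1}\frac{i+1}{i+d}
=\binom{n+d-1}{n}^{-1}\ge r^n(1-r)^d\ge r^M,
\]
where we have used that $\binom{n+d-1}nr^n$ is a term of the series for $(1-r)^{-d}$. For odd $j\le M$ the constant coefficient of $t^{M-j}$ is at least $m$. Hence $t^{M-j}-m\succeq0$, and $t^M/m-t^j\succeq0$. It follows that the odd part of $U$ becomes $\succeq0$ after $\|U\|t^M/m$ is added to it. Since $\|U\|/m\le1/2\le1+U(-1)$, we conclude that $F\succeq0$.

For $r\le u\le1$,
\begin{align*}
-F(-u)&=u^M-U(-1)(1-u^M)+\bigl(U(-1)-U(-u)\bigr)\\
&\ge u^M-2M\|U\|(1-u)\ge u^M-u^M(1-u)\ge u^{2M}.
\end{align*}
The last claim now follows from Lemma \ref{l:decay}(ii).
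\end{proof}

The perturbation must be nonpositive on $[-1,s]$ and must cost nothing in (c). We obtain it by adding a suitable odd part to a solution of the antipodal program. By Lemma \ref{l:pole}, the coefficients of this odd part may have any sign.

\begin{lemma}\label{l:psi}
Let $g$ be an antipodally admissible polynomial. There is a nonzero even polynomial $S\ge0$ on $\bbr$, of degree at most $\deg g-2$, such that $G:=(t^2-s^2)S$ satisfies $g\le G$ on $\bbr$. The polynomial $\Psi:=sg+tG$ has even part $sg$, and
\begin{equation}\label{e:psi}
\Psi(t)\le(t+s)^2(t-s)S(t)\le0,\qquad t\le s\,.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $-g$ has even degree $2n\ge2$ and is nonnegative on $[-s,s]$. By the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}, $-g=p^2+(s^2-t^2)q^2$ for real polynomials $p,q$ with $\deg q\le n-1$. Take $S(t)=\frac12(q(t)^2+q(-t)^2)$. Then $g\le G$ because $g$ is even, and $S\neq0$ because $g(1)>0$. Finally $\Psi\le(t+s)G$, which is \eqref{e:psi}.
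\end{proof}

When $L>A$, there is room to make the perturbation strictly negative, and the proof is short.

\begin{proof}[Proof of Theorem \ref{t:gap}]
By Proposition \ref{p:anti} there is an antipodally admissible polynomial $g$ with $g_0=1$ and $2g(1)=A$. Let $\Psi$ be as in Lemma \ref{l:psi}. Fix $\eta\in(0,1)$ such that $A-2\eta<L(1-\eta)$, and fix $s<\rho<r<1$. For odd $M$ put
\[
U=\rho^M(\Psi-s\eta)\,.
\]
Its even part is $\rho^Ms(g-\eta)\succeq0$. Choose $M$ so large that the assumptions of Lemma \ref{l:pole} hold, that $r^M\le1/(8L)$, and that $\gamma:=\rho^Ms\eta-2s^M>0$. The polynomial $F$ of Lemma \ref{l:pole} then satisfies $F\le-\gamma$ on $[-r,s]$ by \eqref{e:psi}, and
\[
F(1)-LF_0=1+\rho^Ms\bigl(A-2\eta-L(1-\eta)\bigr)<1\,.
\]
Choose $K\ge M$ such that $B_k(r)\le\min(\gamma,r^{2M})$ for all $k>K$. By Lemmas \ref{l:decay}(i) and \ref{l:pole}, $F$ is a strict substitute for every $P_k$ with $k>K$. The theorem follows from Lemma \ref{l:subst}.
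\end{proof}

Theorem \ref{t:main} has to cover the case $L=A$, and its degree bound must not depend on $L-A$. We therefore keep the zeros of $\Psi$, and make the substitute agree with $P_k$ at those zeros by interpolation.

\begin{proof}[Proof of Theorem \ref{t:main}]
For $s=1/2$ and each $3\le d\le146$, the infimum \eqref{e:L} is known to be attained by a polynomial \cite{Lev79,OS,AB,Sh,K14}. These finitely many cases affect only the value of $C$. From now on let $d\ge147$ and $0<s\le1/2$.

\smallskip
\emph{Step 1: the parameters.} Let $N\le0.99\lambda$ be the even integer of Proposition \ref{p:anti}, and put
\[
r=\tfrac34,\qquad M=20d+1,\qquad\delta=8^N\left(\tfrac58\right)^M,\qquad\kappa=3\cdot4^N\delta\,.
\]
Then $r^{M/2}\le(1-r)^d$, and $r^M\le1/(8L)$ by \eqref{e:Lsize}. Since $128^N\le12^d$, $(6/5)^M\ge36^d$ and $18M\le3^d$, we also have
\begin{equation}\label{e:small}
9\cdot16^N\delta\le\frac{r^M}{2M}\,.
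\end{equation}
Note that $M+1\le41\lambda$. Hence there is an absolute constant $C\ge21$ such that
\[
500^\lambda(\lambda/k)^{\lambda/100}\le2^{-M-1}\qquad\text{for all }k>Cd\,.
\]
Fix such a $k$. By Lemma \ref{l:decay}(iii),
\begin{equation}\label{e:Pder}
\frac{|P_k^{(j)}(t)|}{j!}\le2^{-M-1}\le\delta,\qquad|t|\le\tfrac34,\quad0\le j\le N\,.
\end{equation}
In addition, $B_k(r)\le(5\lambda/k)^\lambda\le2^{-M-1}\le r^{2M}$. By Lemma \ref{l:subst} it suffices to find a substitute for $P_k$ of degree at most $M$. For even $k$ this is Lemma \ref{l:even}, so let $k$ be odd.

\smallskip
\emph{Step 2: the interpolation nodes.} Let $g$ attain $A$, with $\deg g\le N-2$, and let $S,G,\Psi$ be as in Lemma \ref{l:psi}. The polynomial
\[
W=(t^2-s^2)G=(t^2-s^2)^2S
\]
is even, nonnegative and nonzero, and has degree at most $N$. Multiplying $g$ and $S$ by a positive constant, we may assume that $\max_{[-1,1]}W=W(t_0)=1$ for some $t_0\in[-1,1]$.

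Every polynomial $p$ of degree at most $N$ satisfies $\|p\|\le4^N\max_{[-1,1]}|p|$. Indeed, by Bernstein's lemma $|p|\le(1+\sqrt2)^N\max_{[-1,1]}|p|$ on the unit circle, and $\|p\|$ is at most $\sqrt{N+1}$ times the maximum of $|p|$ on that circle. Now $\|W\|\ge(1-s^2)\|G\|$, and $\max_{[-1,1]}|g|=g(1)\le G(1)\le4/3$. So both $\|G\|$ and $\|g\|$ are at most $\frac43\cdot4^N$, and
\begin{equation}\label{e:Psinorm}
\|\Psi\|\le2\cdot4^N.
\end{equation}

Let $J=[-1/2,1/2]$. Replace each complex zero $\zeta$ of $W$, counted with multiplicity, by the nearest point $z$ of $J$. If $\deg W<N$, add copies of the point $0$ to obtain $N$ points $z_1,\ldots,z_N\in J$. This list is symmetric about the origin, so
\[
V(t):=\prod_{i=1}^N(t-z_i)=\prod_{i=1}^{N/2}(t^2-y_i^2)\qquad\text{with }0\le y_i\le\tfrac12\,.
\]
For $t\in J$ we have $|t-z|\le\min(1,|t-\zeta|)$, and therefore
\[
\frac{|t-\zeta|}{|t_0-\zeta|}\ge\frac{|t-\zeta|}{|t-\zeta|+2}\ge\frac{|t-z|}{|t-z|+2}\ge\frac{|t-z|}4\,.
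\]
Taking the product over the zeros shows that $W\ge4^{-N}|V|$ on $J$. By \eqref{e:psi}, $\Psi(t)\le-W(t)/(s-t)$ for $t<s$. Hence
\begin{equation}\label{e:PsiV}
\Psi\le-4^{-N}|V|\qquad\text{on }[-\tfrac12,s]\,.
\end{equation}

\smallskip
\emph{Step 3: division by $V$.} Write
\[
P_k=VQ_1+R_1,\qquad t^M=VQ_2+R_2,\qquad\deg R_1,\deg R_2<N\,.
\]
Since $V$ is even, the quotients and remainders are odd. By Newton's interpolation formula, the quotient and the remainder of a polynomial $p$ are
\[
p[z_1,\ldots,z_N,t]\qquad\text{and}\qquad\sum_{j=0}^{N-1}p[z_1,\ldots,z_{j+1}]\prod_{i=1}^j(t-z_i)\,.
\]
A divided difference of order $j$ is a value of $p^{(j)}/j!$ in the convex hull of its nodes. For $p=P_k$ such values are bounded by \eqref{e:Pder}. For $p=t^M$ and $j\le N$ they are bounded on $J$ by
\[
\binom Mj2^{j-M}\le8^j\left(\tfrac12+\tfrac18\right)^M\le\delta\,.
\]
We conclude that
\begin{equation}\label{e:QR}
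\|R_1\|,\|R_2\|\le2^N\delta,\qquad
\max_{|t|\le3/4}|Q_1|\le2^{-M-1},\qquad
\max_J|Q_2|\le\delta\,.
\end{equation}
Further, $Q_2$ is the polynomial part of the expansion at infinity of $t^{M-N}\prod_i(1-y_i^2t^{-2})^{-1}$, whose coefficients are nonnegative. Thus
\begin{equation}\label{e:Q2}
Q_2(u)\ge u^{M-N}\ge2^{-M},\qquad u\ge\tfrac12\,.
\end{equation}

\smallskip
\emph{Step 4: the substitute.} Define
\[
\theta=\frac{1-R_1(1)+\kappa\Psi(-1)}{1-R_2(1)},\qquad
U=R_1-\theta R_2+\kappa\Psi,\qquad F=\theta t^M+U\,.
\]
By \eqref{e:small}, \eqref{e:Psinorm} and \eqref{e:QR}, the numerator and the denominator of $\theta$ are within $1/4$ of $1$. Hence $1/2\le\theta\le2$, and
\[
\|U\|\le3\cdot2^N\delta+6\cdot16^N\delta\le\frac{r^M}{2M}\,.
\]
The number $\theta$ was chosen so that $\theta=1+U(-1)$, and the even part of $U$ is $\kappa sg\succeq0$. So Lemma \ref{l:pole} applies. It gives condition (a), and also condition (b) on $[-1,-3/4]$. Since $2g(1)=Ag_0$ and $A\le L$, it also gives
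\[
F(1)-LF_0=1+2\kappa sg(1)-\kappa sLg_0=1-\kappa sg_0(L-A)\le1\,,
\]
which is condition (c).

It remains to check (b) on $[-3/4,s]$. We have
\[
P_k-F=V\,(Q_1-\theta Q_2)-\kappa\Psi\,.
\]
On $[-1/2,s]$ the right hand side is at least $-3\delta|V|+\kappa4^{-N}|V|=0$, by \eqref{e:QR} and \eqref{e:PsiV}. At $t=-u$ with $1/2\le u\le3/4$ we have $V(-u)=V(u)\ge0$ and $\Psi(-u)\le0$. By \eqref{e:QR} and \eqref{e:Q2}, the right hand side is then at least
\[
V(u)\bigl(\theta Q_2(u)-Q_1(u)\bigr)\ge V(u)\bigl(\tfrac12\,2^{-M}-2^{-M-1}\bigr)=0\,.
\]
Thus $F$ is a substitute for $P_k$ of degree $M\le Cd$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alg}]
Let $L_K(d,s)$ and $A_K(d,s)$ be the infima in \eqref{e:L} and \eqref{e:A} over polynomials of degree at most $K$. The $P_k$ have rational coefficients. So for fixed $d$ and $K$, the relations $y=L_K(d,s)$ and $y=A_K(d,s)$ are first order formulas over the real numbers with rational coefficients. By the Tarski--Seidenberg theorem \cite{BCR}, the graphs of these two functions of $s$ are semialgebraic sets defined over the rationals. In particular, their finite values at algebraic points are algebraic.

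If $L>A$, then $L=L_K$ for some $K$ by Theorem \ref{t:gap}. If $L=A$, then $L=A_K$ for some $K$ by Proposition \ref{p:anti}. This proves the first claim. If $d\ge147$, then by Theorem \ref{t:main} the identity $L=L_K$ holds on all of $(0,1/2]$ with the single value $K=\lfloor Cd\rfloor$. This proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
{\sc V.~V. Arestov {\rm and} A.~G. Babenko} (1997): On Delsarte scheme of estimating the contact numbers.
{\em Proceedings of the Steklov Institute of Mathematics\/} 219:36--65.

\bibitem{BCR}
{\sc J.~Bochnak, M.~Coste {\rm and} M.-F. Roy} (1998): {\em Real Algebraic Geometry\/}. Springer, Berlin.

\bibitem{BDB}
{\sc P.~Boyvalenkov, D.~Danev {\rm and} S.~Bumova} (1996): Upper bounds on the minimum distance of spherical codes.
{\em IEEE Transactions on Information Theory\/} 42:1576--1581.

\bibitem{DP}
{\sc S.~S. Damase {\rm and} J.~E. Pascoe} (2026): Complete discrete Schoenberg--Delsarte theory for homogeneous spaces. arXiv:2602.09010.

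\bibitem{DGS}
{\sc P.~Delsarte, J.~M. Goethals {\rm and} J.~J. Seidel} (1977): Spherical codes and designs.
{\em Geometriae Dedicata\/} 6:363--388.

\bibitem{KL}
{\sc G.~A. Kabatiansky {\rm and} V.~I. Levenshtein} (1978): Bounds for packings on a sphere and in space.
{\em Problems of Information Transmission\/} 14:1--17.

\bibitem{K11}
{\sc N.~A. Kuklin} (2011): The form of an extremal function in the Delsarte problem of finding an upper bound for the kissing number in the three-dimensional space.
{\em Trudy Instituta Matematiki i Mekhaniki UrO RAN\/} 17(3):225--232.

\bibitem{K12}
{\sc N.~A. Kuklin} (2012): Delsarte method in the problem on kissing numbers in high-dimensional spaces.
{\em Trudy Instituta Matematiki i Mekhaniki UrO RAN\/} 18(4):224--239.

\bibitem{K14}
{\sc N.~A. Kuklin} (2014): The extremal function in the Delsarte problem of finding an upper bound for the kissing number in the three-dimensional space.
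{\em Trudy Instituta Matematiki i Mekhaniki UrO RAN\/} 20(1):130--141.

\bibitem{Lev79}
{\sc V.~I. Levenshtein} (1979): On bounds for packings in $n$-dimensional Euclidean space.
{\em Soviet Mathematics Doklady\/} 20:417--421.

\bibitem{Lev98}
{\sc V.~I. Levenshtein} (1998): Universal bounds for codes and designs.
In {\em Handbook of Coding Theory\/}, 499--648. Elsevier, Amsterdam.

\bibitem{OS}
{\sc A.~M. Odlyzko {\rm and} N.~J.~A. Sloane} (1979): New bounds on the number of unit spheres that can touch a unit sphere in $n$ dimensions.
{\em Journal of Combinatorial Theory, Series A\/} 26:210--214.

\bibitem{Sal}
{\sc A.~Salmon} (2026): The rate of the Delsarte bound for binary codes and spheres. arXiv:2610.21263.

\bibitem{Sh}
{\sc D.~V. Shtrom} (2002): The Delsarte method in the problem of the contact numbers of Euclidean spaces of high dimensions.
{\em Proceedings of the Steklov Institute of Mathematics\/}, Suppl.~2:S162--S189.

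\bibitem{Sz}
{\sc G.~Szeg\H{o}} (1975): {\em Orthogonal Polynomials\/}, 4th edition.
American Mathematical Society, Providence, RI.

\end{thebibliography}

\end{document}
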